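\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{exam}[thm]{Example}

\def\pf{\noindent {\it Proof.} }
\newcommand{\op}{\overline{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title[Overpartitions modulo powers of $2$]
{Arithmetic properties of overpartitions modulo arbitrary powers of $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\op(n)$ be the number of overpartitions of $n$, and let $\nu(n)$ be the number of odd primes
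dividing $n$ to an odd power. We prove that $2^{\nu(n)+2}$ divides $\op(n)$ whenever $n$ is not a square, and we determine $\op(n)$
modulo $2^{\nu(n)+3}$. This settles Mahlburg's conjecture that every power of $2$ divides $\op(n)$ for almost all $n$.
More precisely, for $j\geq 4$, the number of $n\leq x$ with $2^j\nmid\op(n)$ has exact order $x(\log\log x)^{j-4}/\log x$.
We also extend Serre's divisibility theorem, at the prime $2$, to cusp forms of half-integral weight
with real character and integer coefficients.
\end{abstract}

\maketitle

\section{Introduction}

An overpartition of $n$ is a partition of $n$ in which the first occurrence of each part may be overlined.
Write $\op(n)$ for their number. By Corteel and Lovejoy \cite{Corteel-Lovejoy}, the generating function is
\begin{equation}\label{gf}
\sum_{n=0}^{\infty}\op(n)q^n=\prod_{n=1}^{\infty}\frac{1+q^n}{1-q^n}=\frac{1}{\vp(-q)},
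\qquad \vp(q)=\sum_{n=-\infty}^{\infty}q^{n^2}.
\end{equation}

There is a large literature on $\op(n)$ modulo powers of $2$, see for instance
\cite{Chen-Hou-Sun-Zhang,Cui-Gu-2020,Fortin-Jacob-Mathieu,Garvan-Morrow,Hirschhorn-Sellers,Kim-2008,Kim-2009,Mahlburg,Shomanov-Garvan,Xue-Yao}.
In \cite{Mahlburg}, Mahlburg showed that $64$ divides $\op(n)$ on a set of density $1$, and he made the following conjecture.

\begin{conj}\cite{Mahlburg}\label{conj}
For every $j\geq1$, the integers $n$ with $\op(n)\equiv0\pmod{2^j}$ have density $1$.
\end{conj}

The best result on this conjecture known to us is due to Kim.

\begin{thm}\cite{Kim-2008}\label{Kim128}
The integers $n$ with $\op(n)\equiv 0\pmod{128}$ have density $1$.
\end{thm}

Kim also found a congruence with an explicit exceptional set.

\begin{thm}\cite{Kim-2009}\label{Kim8}
If $n$ is neither a square nor twice a square, then $\op(n)\equiv0\pmod 8$.
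\end{thm}

Larger moduli have been reached on special families of arguments. Xue and Yao \cite{Xue-Yao} gave explicit congruences
modulo $2^{11}$. Garvan and Morrow \cite{Garvan-Morrow} proved a relation modulo $2^{12}$ among $\op(p^2n)$, $\op(n)$
and $\op(n/p^2)$, and Shomanov and Garvan \cite{Shomanov-Garvan} raised the modulus for arguments divisible by powers of $2$.

For a holomorphic modular form of integral weight with integer coefficients, Serre \cite{Serre} proved that almost all
coefficients are divisible by any given positive integer. This does not cover Conjecture \ref{conj}, because
$1/\vp(-q)\equiv\vp(-q)^{2^j-1}\pmod{2^{j+1}}$ leads to half-integral weight.

In \cite{Cui-Gu-2013}, Cui and Gu observed that in the $p$-dissection of the theta functions $\psi(q)$ and $f(-q)$,
one residue class is occupied only by a copy of the same function in $q^{p^2}$. By extracting this class for
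several primes in succession, they obtained infinite families of congruences modulo $2$ for regular partitions.
The function $\vp(q)$ has a similar dissection, which enters the base case of our induction. For the powers of $\vp(q)$, we show that each new prime raises the modulus by a factor of $2$.
Let $\nu(n)$ be the number of odd primes dividing $n$ to an odd power, and define $r_k(n)$ for every integer $k$ by
\begin{equation*}
\vp(q)^k=\sum_{n=0}^{\infty}r_k(n)q^n.
\end{equation*}
Our main result, Theorem \ref{main}, states that
\begin{align*}
\op(n)&\equiv 0 \pmod{2^{\nu(n)+2}} &&\text{if $n$ is not a square},\\
\op(n)&\equiv(-1)^nr_3(n) \pmod{2^{\nu(n)+3}} &&\text{for all } n\geq 1.
\end{align*}
The first congruence contains Theorem \ref{Kim8} and implies Conjecture \ref{conj}. The second one shows that
the first is best possible for every value of $\nu(n)$, and it gives the order of magnitude of the exceptional set
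in the conjecture.

The proof borrows several known ideas. Passing to integral weight modulo $2$ by multiplying by a theta series
is standard, see \cite{BGS}, and our use of the Chebotarev density theorem follows Serre \cite{Serre}. The study of
Hecke operators modulo $2$ through their nilpotence and through traces of Galois representations goes back to Serre and Tate,
and was developed by Nicolas and Serre \cite{Nicolas-Serre} and Bella\"iche \cite{Bellaiche}. Induction on the number of prime factors is the basis of
Zhao's method \cite{Zhao} for the $2$-adic valuations of twisted $L$-values, see also \cite{ANS}. For eigenforms of weight $3/2$
attached to elliptic curves, Waldspurger's formula turns lower bounds for such valuations into lower bounds for the valuations of the
coefficients, as in the recent work of Burungale and Tian \cite{Burungale-Tian}. Our induction works directly with $q$-series.
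It needs neither $L$-values nor a decomposition of $\vp(q)^k$ into eigenforms, so the bound is uniform in $k$.
This uniformity allows us to pass to $k=-1$.

Section 2 introduces the dissection operators and proves the induction theorem. Section 3 applies it to sums of squares and to
overpartitions. Section 4 treats other modular forms of half-integral weight.

Throughout, $p$ and $\ell$ are odd primes, $q=e^{2\pi iz}$, and $R$ is the ring of rational numbers with odd denominator.
Congruences between power series are taken coefficientwise in $R$. We write $\vp=\vp(q)$ and $\psi(q)=\sum_{n\geq0}q^{n(n+1)/2}$.
We define $X,Y,Z,B,F\in\Z[[q]]$ by
\begin{gather*}
\vp=1+2X,\qquad \vp^2=1+4Y,\qquad \vp^4=1+8Z,\\
\vp(q)\vp(q^2)=1+2B,\qquad F=q\psi(q^2)^4.
\end{gather*}
The following identities are classical, see \cite{Berndt}:
\begin{equation}\label{classical}
\begin{aligned}
Y&=\sum_{n\geq1}\sum_{d\mid n}\left(\frac{-4}{d}\right)q^n,\qquad &
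B&=\sum_{n\geq1}\sum_{d\mid n}\left(\frac{-8}{d}\right)q^n,\\
Z&=\sum_{n\geq1}\ \sum_{d\mid n,\ 4\nmid d}d\,q^n, &
F&=\sum_{n\geq 1,\ 2\nmid n}\ \sum_{d\mid n}d\,q^n.
\end{aligned}
\end{equation}
We also have $\vp(q)^4=\vp(-q)^4+16F$ and $\vp(-q)=2\vp(q^4)-\vp(q)$.

For $4\mid N$ and an even real character $\chi$ modulo $N$, let $M_{k/2}(N,\chi)$ be the space of holomorphic modular forms of weight $k/2$ on
$\Gamma_0(N)$ whose multiplier is $\chi$ times that of $\vp^k$. Under multiplication, weights add and characters multiply.
For $4\mid k$, the space $M_{k/2}(N,1)$ is the usual $M_{k/2}(\Gamma_0(N))$. Let $\chi_a$ be the character of $\Q(\sqrt a)$.
For odd $k\geq1$, we use three facts from \cite[Section 1]{Shimura} and \cite[Section 3]{Serre-Stark}.

\begin{enumerate}
\item[(F1)] We have $\vp(q^a)\in M_{1/2}(4a,\chi_a)$. For $p\nmid N$, the operators
\begin{equation*}
U_p\sum a(n)q^n=\sum a(pn)q^n,\qquad V_p\sum a(n)q^n=\sum a(n)q^{pn}
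\end{equation*}
map $M_{k/2}(N,\chi)$ into $M_{k/2}(Np,\chi\chi_p)$.
\item[(F2)] For $p\nmid N$, the Hecke operator $T(p^2)$ preserves $M_{k/2}(N,\chi)$. It replaces $a(n)$ by
\begin{equation*}
a(p^2n)+\chi(p)\left(\frac{(-1)^{(k-1)/2}n}{p}\right)p^{(k-3)/2}a(n)+p^{k-2}a(n/p^2).
\end{equation*}
\item[(F3)] For $N=4$ and $N=16$, the operator
\begin{equation*}
(W_Nf)(z)=(-i\sqrt N z)^{-k/2}f(-1/(Nz))
\end{equation*}
preserves $M_{k/2}(N,1)$ and commutes with every $T(p^2)$.
\end{enumerate}

\section{Preliminaries}

The aim of this section is Theorem \ref{induction}, which reduces a congruence involving any number of primes
to the case of boundedly many primes.

\subsection{The $p$-dissection operators}

Sorting the index of summation in $\vp(q)$ modulo $p$ gives the analogue of the dissections in \cite[Section 2]{Cui-Gu-2013}:
\begin{equation}\label{dissection}
\vp(q)=\vp(q^{p^2})+2\sum_{a=1}^{(p-1)/2}q^{a^2}\sum_{n=-\infty}^{\infty}q^{p^2n^2+2apn}.
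\end{equation}
Only the first term has exponents divisible by $p$, so $U_p\vp=V_p\vp$. To measure how far another series is from having this property, we set
\begin{equation*}
S_p=U_p-V_p,\qquad S_d=\prod_{p\mid d}S_p\quad (d \text{ odd and squarefree}).
\end{equation*}
Operators belonging to different primes commute with each other and with $q\mapsto q^2$, and $U_pV_p=1$.
For $d>1$, every series $S_df$ has constant term $0$, and $S_d$ annihilates $1$, $\vp$ and $X$.

\begin{lem}\label{coeff}
Let $f=\sum a(n)q^n\in\Q[[q]]$, and suppose that $S_df\in2^sR[[q]]$. If every prime factor of $d$ divides $n\geq 1$ to an odd power, then $a(n)\in2^sR$.
\end{lem}
\pf Write $S_df=\sum b(n)q^n$ and $n=du^2m$, where $(m,d)=1$ and every prime factor of $u$ divides $d$.
If $d=p$, then $b(m)=a(pm)$ and $b(p^{2i}m)=a(p^{2i+1}m)-a(p^{2i-1}m)$ for $i\geq1$.
Telescoping in this way at each prime factor of $d$, we find that $a(n)=\sum_{v\mid u}b(v^2m)$. \qed

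\medskip

For odd $k$ and $p\nmid N$, we define an operator on $M_{k/2}(N,\chi)$ by
\begin{equation*}
E_p=T(p^2)-1-p^{k-2}.
\end{equation*}

\begin{lem}\label{hecke}
For $f\in M_{k/2}(N,\chi)$ and $p\nmid N$, we have
\begin{equation*}
(U_p^2-1)S_pf=U_pE_pf+(p^{k-2}-1)S_pf.
\end{equation*}
\end{lem}
\pf The middle term in (F2) vanishes when $p\mid n$, so $U_pT(p^2)=U_p^3+p^{k-2}V_p$.
Hence both sides equal $(U_p^3-2U_p+V_p)f$. \qed

\subsection{Modular forms modulo $2$}

For even $w\geq4$ and $4\mid M$, let $\cM_w(M)\subset\F_2[[q]]$ be the reduction modulo $2$ of $M_w(\Gamma_0(M))\cap R[[q]]$.
This is a finite-dimensional space over $\F_2$, and $\cM_w(M)\subset\cM_w(M')$ if $M\mid M'$. For $\ell\nmid M$, the
Hecke operator $T_\ell=U_\ell+\ell^{w-1}V_\ell$ is congruent to $S_\ell$ modulo $2$. Thus $S_\ell$ preserves $\cM_w(M)$.

\begin{lem}\label{reduce}
Let $k$ be odd and $2w\geq k+1$. If $f\in M_{k/2}(N,\chi)\cap R[[q]]$, then the reduction of $f$ lies in $\cM_w(N)$.
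\end{lem}
\pf Since $\chi$ is even and real, $\chi=\chi_a$ for a squarefree $a>0$ with $4a\mid N$.
The form $f\vp(q^a)\vp^{2w-k-1}$ lies in $M_w(\Gamma_0(N))$ and is congruent to $f$ modulo $2$. \qed

\begin{lem}\label{vanish}
Let $p\nmid M$, and let $u$ have constant term $0$. If both $u$ and $U_pu$ lie in $\cM_w(M)$, then $u=0$.
\end{lem}
\pf We have $V_pu=S_pu+U_pu$ and $V_p^{i+1}u=S_pV_p^iu+V_p^{i-1}u$ for $i\geq1$. So all the series $V_p^iu$ lie in the finite set $\cM_w(M)$.
If $u\neq0$, they have distinct orders of vanishing, which is impossible. \qed

\medskip

The next lemma collects what we need from Galois representations. All Frobenius elements are arithmetic.

\begin{lem}\label{galois}
Let $A$ be the commutative $\F_2$-algebra of endomorphisms of $\cM_w(M)$ generated by the $S_\ell$ with $\ell\nmid M$.
There are a finite Galois extension $\Omega/\Q$, unramified at the primes not dividing $M$, and a class function $t:\Gal(\Omega/\Q)\to A$ with the following properties.
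\begin{enumerate}
\item We have $t(\Frob_\ell)=S_\ell$ for $\ell\nmid M$, and $t(1)=t(c)=0$, where $c$ is a complex conjugation.
\item For all $x$ and $y$, we have $t(x)t(y)=t(xy)+t(xy^{-1})$.
\item Suppose that $p\mid M$ and $p^2\nmid M$. At a place above $p$, let $\sigma$ be a Frobenius element and let $\tau$ lie in the inertia group.
Then, for all $x$, we have on $\cM_w(M)$
\begin{align}
t(\sigma)U_p&=U_p^2+1,\label{frob}\\
U_p\big(t(x\tau)+t(x)\big)&=t(x\tau\sigma)+t(x\sigma).\label{inertia}
\end{align}
\end{enumerate}
\end{lem}
\pf After extending scalars to $\overline{\Q}_2$, the space $M_w(\Gamma_0(M))$ is a direct sum of blocks.
Each block is spanned by the forms $g(az)$ with $a\mid M/M_g$, where $g$ is a cuspidal or Eisenstein newform of level $M_g\mid M$.
Let $\varepsilon$ be the $2$-adic cyclotomic character. To $g$ is attached a continuous two-dimensional $2$-adic representation $\rho_g$ of
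$\Gal(\overline{\Q}/\Q)$, unramified at the odd primes $\ell\nmid M_g$, with $\tr\rho_g(\Frob_\ell)=a_\ell(g)$ at these primes and
$\det\rho_g=\varepsilon^{w-1}$. For cusp forms this is Deligne's theorem \cite{Deligne}. For Eisenstein series we have
$\rho_g=\xi\oplus\xi^{-1}\varepsilon^{w-1}$, where $\xi$ is a Dirichlet character and $M_g$ is the square of its conductor.

Let $\tilde t(x)$ act on the block of $g$ by $\tr\rho_g(x)$. Then $\tilde t$ is a continuous class function and $\tilde t(\Frob_\ell)=T_\ell$ for $\ell\nmid M$.
By the Chebotarev density theorem, $\tilde t$ takes values in the $\Z_2$-algebra generated by these $T_\ell$. Let $t$ be the induced function with values in $A$.
Since $A$ is finite, $t$ factors through a group $\Gal(\Omega/\Q)$ of the stated kind. Parts (1) and (2) are the reductions of
\begin{equation*}
\tilde t(1)=2,\qquad \tilde t(c)=0,\qquad \tilde t(x)\tilde t(y)=\tilde t(xy)+\varepsilon(y)^{w-1}\tilde t(xy^{-1}).
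\end{equation*}

For (3), we lift $x,\sigma,\tau$ to $\Gal(\overline{\Q}/\Q)$, with $\sigma$ a Frobenius element and $\tau$ an inertia element at one place, and we check on each block that
\begin{equation}\label{char0}
\begin{gathered}
U_p^2-\tilde t(\sigma)U_p+p^{w-1}=0,\\
U_p\big(\tilde t(x\tau)-\tilde t(x)\big)=\tilde t(x\tau\sigma)-\tilde t(x\sigma).
\end{gathered}
\end{equation}
Suppose that $p\nmid M_g$. Then $\rho_g(\tau)=1$, so both sides of the second identity vanish. The first one follows from
$U_pg=a_p(g)g-p^{w-1}V_pg$ and $U_pV_pg=g$.

Suppose that $p\mid M_g$. Then $g$ is cuspidal, since $p^2\nmid M$. The operator $U_p$ acts on the block as the scalar $\alpha=a_p(g)$, and $\alpha^2=p^{w-2}$.
By local--global compatibility \cite{Carayol}, the restriction of $\rho_g$ to the decomposition group at $p$ has the form
\begin{equation*}
\begin{pmatrix}\varepsilon\mu&*\\0&\mu\end{pmatrix},
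\end{equation*}
where $\mu$ is unramified and $\mu(\sigma)=\alpha$. Hence $\tr\rho_g(\sigma)=(p+1)\alpha$, which gives the first identity in \eqref{char0}. Moreover,
\begin{equation*}
(\rho_g(\tau)-1)\rho_g(\sigma)=\alpha(\rho_g(\tau)-1).
\end{equation*}
Multiplying on the left by $\rho_g(x)$ and taking traces gives the second. \qed

\subsection{Induction on the number of primes}

Let $4\mid N$, and let $K/\Q$ be a finite Galois extension unramified at the primes not dividing $N$. For overpartitions we only need $N=4$ and $K=\Q$.
Let $P$ be the set of primes $p\nmid N$ which split completely in $K$, and let $\cD$ be the set of squarefree integers $d>1$ with all prime factors in $P$.

Let $K'$ be the compositum of the quadratic extensions of $K$ which are unramified at the finite places not dividing $N$. It is a finite Galois extension of $\Q$.
We call a conjugacy class of $\Gal(K'/\Q)$ \emph{admissible} if it lies in $\Gal(K'/K)$ and contains neither $1$ nor a complex conjugation.
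We say that $d\in\cD$ \emph{represents} a class if this is the Frobenius class of a prime factor of $d$.
Let $s_0$ be the larger of $2$ and the number of admissible classes.

If $N=4$ and $K=\Q$, then $K'=\Q(\sqrt{-1},\sqrt2)$. The admissible classes are those of the primes congruent to $3$ and to $5$ modulo $8$, so $s_0=2$.

\begin{thm}\label{induction}
Let $w\geq4$ be even, and let $\Lambda$ be an $R$-submodule of $\Q[[q]]$ satisfying the following conditions.
\begin{enumerate}
\item[(i)] If $d\in\cD$ and $S_d\Lambda\subset2^{\nu(d)}R[[q]]$, then the reduction of $2^{-\nu(d)}S_d\Lambda$ modulo $2$ lies in $\cM_w(Nd)$.
\item[(ii)] For $p\in P$, we have $(U_p^2-1)S_p\Lambda\subset4U_p\Lambda+2S_p\Lambda$.
\item[(iii)] For $d\in\cD$ with $\nu(d)\leq s_0$, we have $S_d\Lambda\subset2^{\nu(d)}R[[q]]$.
\end{enumerate}
Then $S_d\Lambda\subset2^{\nu(d)}R[[q]]$ for every $d\in\cD$.
\end{thm}
\pf Let $s>s_0$, and assume the conclusion whenever $\nu(d)<s$. Fix $f\in\Lambda$. For $d\in\cD$ with $\nu(d)\in\{s-1,s\}$,
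the series $2^{1-s}S_df$ lies in $R[[q]]$. Let $h_d$ be its reduction modulo $2$. We must show that $h_d=0$ when $\nu(d)=s$.

Suppose not. Among the $d\in\cD$ with $\nu(d)=s$ and $h_d\neq0$, choose one which represents as many admissible classes as possible.
Since $s>s_0$, we can remove one prime factor from $d$ to get an integer $e$ representing the same admissible classes. Put $h=h_e$.
By (i), we have $h\in\cM_w(Ne)$.

Apply Lemma \ref{galois} with $M=Ne$, enlarge $\Omega$ so that it contains $K'$, and put $\cG=\Gal(\Omega/K)$. By the Chebotarev density theorem,
\begin{equation}\label{cheb}
\{t(x):x\in\cG\}=\{S_\ell:\ell\in P,\ \ell\nmid e\}.
\end{equation}
The prime factors of $e$ split completely in $K$, so their decomposition groups lie in $\cG$.

\smallskip
\emph{Step 1. We have $t(\sigma)h=0$ for every Frobenius element $\sigma$ above a prime $p\mid e$, and $S_\ell^2h=0$ for every $\ell\in P$ with $\ell\nmid e$.}

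As $s\geq3$, we have $e/p\in\cD$. By (ii) and the induction hypothesis,
\begin{equation*}
(U_p^2-1)S_ef\in4U_pS_{e/p}\Lambda+2S_e\Lambda\subset2^sR[[q]].
\end{equation*}
So $U_p^2h=h$, and \eqref{frob} gives $t(\sigma)U_ph=0$. Since $U_p$ commutes with $A$, applying $U_p$ once more gives $t(\sigma)h=0$. In the same way,
\begin{equation*}
(U_\ell^2-1)S_\ell S_ef\in4U_\ell S_e\Lambda+2S_\ell S_e\Lambda\subset2^sR[[q]].
\end{equation*}
Since $U_\ell^2-1=U_\ell S_\ell$, this says that $U_\ell S_\ell^2h=0$. By Lemma \ref{vanish}, $S_\ell^2h=0$.

\smallskip
\emph{Step 2. We have $t(x\tau)h=t(x)h$ for $x\in\cG$ and $\tau$ in an inertia group above a prime $p\mid e$.}

For $\ell\in P$ with $\ell\nmid e$, we exchange the roles of $p$ and $\ell$. By (i),
\begin{equation}\label{swap}
S_\ell h=h_{e\ell}=S_ph_{e\ell/p}\in\cM_w(Ne\ell/p).
\end{equation}
By \eqref{cheb} and \eqref{swap}, for every $y\in\cG$ the series $t(y)h$ has constant term $0$ and lies in $\cM_w(M')$ for some $M'$ prime to $p$.
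Put $u=t(x\tau)h+t(x)h$. By \eqref{inertia},
\begin{equation*}
U_pu=t(x\tau\sigma)h+t(x\sigma)h.
\end{equation*}
The elements $x$, $x\tau$, $x\sigma$ and $x\tau\sigma$ all lie in $\cG$. Hence $u$ and $U_pu$ lie in a common space $\cM_w(M')$ with $p\nmid M'$,
and $u=0$ by Lemma \ref{vanish}.

\smallskip
\emph{Step 3. The choice of $d$ leads to a contradiction.}

Let $I$ be the ideal of $A$ generated by the finite set \eqref{cheb}. By Step 1, the square of each generator annihilates $h$, so $I^nh=0$ for large $n$.
On the other hand, $Ih$ contains $h_d\neq0$. Therefore $Ih\neq I^2h$, and the function
\begin{equation*}
\beta:\cG\to Ih/I^2h,\qquad \beta(x)=t(x)h+I^2h,
\end{equation*}
is not identically zero.

Let $\cG_0$ be the subgroup of those $y\in\cG$ for which $\beta(xy)=\beta(x)$ for all $x\in\cG$. By Lemma \ref{galois}(2), for $x,y\in\cG$ we have
\begin{equation*}
t(xy^2)+t(x)=t(xy)t(y)\in I^2.
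\end{equation*}
So $\cG_0$ contains all squares. It is therefore normal, and $\cG/\cG_0$ is an elementary abelian $2$-group.
By Step 2, $\cG_0$ contains the inertia groups above the prime factors of $e$. Since $\Omega$ is unramified at the primes not dividing $Ne$,
the fixed field of $\cG_0$ lies in $K'$.

Thus $\beta$ is a function on $\Gal(K'/K)$, and it is invariant under conjugation by $\Gal(K'/\Q)$ because $t$ is a class function.
It vanishes on the classes which are not admissible, by Lemma \ref{galois}(1), and on the classes represented by $e$, by Step 1.
Hence there is a prime $\ell\in P$ with $\ell\nmid e$ and $\beta(\Frob_\ell)\neq0$, and its class is admissible and is not represented by $e$.
Then $h_{e\ell}=S_\ell h\neq0$, and $e\ell$ represents more admissible classes than $d$. This is a contradiction. \qed

\section{Arithmetic of sums of squares and overpartitions}

We now use Theorem \ref{induction} with $N=4$ and $K=\Q$. Two lemmas prepare the verification of its conditions.

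\subsection{Sums of an odd number of squares}

Put $\lambda=16F/\vp^4$. For odd $k\geq1$, the forms
\begin{equation*}
\vp^k\lambda^i=16^i\vp^{k-4i}F^i,\qquad 0\leq i\leq k/4,
\end{equation*}
are a basis of $M_{k/2}(4,1)$, see \cite[Chapter IV, Section 1]{Koblitz}.
Let $L_k$ be the $R$-span of the forms $\vp^k\lambda^i/16$ with $1\leq i\leq k/4$.
The second assertion below is a congruence of the same kind as the one proved for $1/\vp(-q)$ in \cite{Garvan-Morrow}.

\begin{lem}\label{lattice}
For any odd prime $p$ and odd $k\geq1$, we have
\begin{equation*}
E_pL_k\subset16L_k\qquad\text{and}\qquad E_p\vp^k\in256L_k.
\end{equation*}
\end{lem}
\pf Write $E_p(\vp^k\lambda^j)=\sum_ie_{ij}\vp^k\lambda^i$. By (F2), every form in the image of $E_p$ has constant term $0$, so $e_{0j}=0$.
It is therefore enough to prove that $e_{ij}\in16R$ for all $i$ and $j$.

The forms $\vp^k(\lambda/16)^i=q^i+\cdots$ have integer coefficients, so they are an $R$-basis of $M_{k/2}(4,1)\cap R[[q]]$.
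By (F2), $E_p$ preserves this module. Hence
\begin{equation}\label{upper}
16^{i-j}e_{ij}\in R.
\end{equation}

For $f\in M_{k/2}(4,1)$, the form $f(z+1/2)$ lies in $M_{k/2}(16,1)$, because $\vp(-q)=2\vp(q^4)-\vp(q)$ and $F(-q)=-F(q)$. Put
\begin{equation*}
f^*=(2\sqrt2)^{-k}\,W_{16}\big(f(z+1/2)\big).
\end{equation*}
The map $f\mapsto f^*$ is injective, and it commutes with $E_p$ by (F2) and (F3). The classical transformation formulas for theta functions give
\begin{equation*}
W_{16}\vp(-q)=2\sqrt2\,q\psi(q^8),\quad \lambda\Big(z+\frac12\Big)=\frac{\lambda(z)}{\lambda(z)-1},\quad \lambda\Big(\frac{-1}{4z}\Big)=1-\lambda(z).
\end{equation*}
Consequently,
\begin{equation*}
\big(\vp^k(16\lambda)^i\big)^*=(-1)^iq^{k-4i}\psi(q^8)^{k-4i}\vp(-q^4)^{4i}.
\end{equation*}
These series have integer coefficients, leading coefficients $\pm1$, and distinct leading exponents.
So the forms $\vp^k(16\lambda)^i$ are an $R$-basis of the module of all $f\in M_{k/2}(4,1)$ with $f^*\in R[[q]]$. This module is also preserved by $E_p$. Hence
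\begin{equation}\label{lower}
16^{j-i}e_{ij}\in R.
\end{equation}
By \eqref{upper} and \eqref{lower}, we have $e_{ij}\in16R$ for $i\neq j$.

Finally, $W_4(\vp^k\lambda^i)=\vp^k(1-\lambda)^i$ has constant term $1$, while $W_4E_p(\vp^k\lambda^j)=E_pW_4(\vp^k\lambda^j)$ has constant term $0$.
Thus $\sum_ie_{ij}=0$, and $e_{jj}\in16R$ as well. \qed

\begin{lem}\label{base}
Let $d$ be an odd prime or a product of two distinct odd primes. For $G\in\{Y,Z,F\}$, we have
\begin{equation*}
S_d(\vp G)\equiv0\pmod{2^{\nu(d)}}.
\end{equation*}
\end{lem}
\pf By \eqref{classical}, each $G\in\{Y,B,Z,F\}$ satisfies $(U_p+b_pV_p)G=(1+b_p)G$, where $b_p$ is the odd number
$\left(\frac{-4}{p}\right)$, $\left(\frac{-8}{p}\right)$, $p$, $p$, respectively. Hence
\begin{equation}\label{eis}
S_dG=\prod_{p\mid d}(1+b_p)(1-V_p)\,G\equiv0\pmod{2^{\nu(d)}}.
\end{equation}
Since $\vp G=G+2XG$, it remains to show that $S_d(XG)\equiv0\pmod2$ when $\nu(d)=2$ and $G\in\{Y,Z,F\}$.

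We have $Y=X+X^2$ and $Z=Y+2Y^2$. Also $F\equiv X(q)+X(q^4)\pmod2$, since the sum of the divisors of an odd number is odd exactly for squares.
As $X^2\equiv X(q^2)\pmod2$, we get
\begin{align*}
XY\equiv XZ&\equiv X(q^2)+X(q)X(q^2)\pmod2,\\
XF&\equiv X(q^2)+X(q)X(q^4)\pmod2.
\end{align*}
The number of integer solutions of $x^2+4y^2=n$ is $r_2(n)/2$, $0$ or $r_2(n)$, according as $n$ is odd, $n\equiv2\pmod4$ or $4\mid n$.
Together with $r_2(2n)=r_2(n)$ and the definition of $B$, this gives
\begin{align*}
2X(q)X(q^2)&=B-X(q)-X(q^2),\\
2X(q)X(q^4)&=Y(q)-Y(q^2)+2Y(q^4)-X(q)-X(q^4).
\end{align*}
By \eqref{dissection}, $S_d$ annihilates $X(q)$, $X(q^2)$ and $X(q^4)$. By \eqref{eis}, it therefore sends both right-hand sides into $4R[[q]]$. The lemma follows. \qed

\begin{thm}\label{squares}
Let $1\leq j\leq5$, and let $k$ and $m$ be odd integers, positive or negative, with $k\equiv m\pmod{2^j}$. For $n\geq1$, we have
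\begin{equation*}
r_k(n)\equiv r_m(n)\pmod{2^{\nu(n)+j+1}}.
\end{equation*}
\end{thm}
\pf Repeated squaring of $\vp=1+2X$ gives
\begin{equation}\label{power}
\vp^{2^a}\equiv1\pmod{2^{a+1}},\qquad a\geq0.
\end{equation}
This proves the theorem when $\nu(n)=0$. It also shows that, for a fixed $n$, we may add multiples of $2^{\nu(n)+j}$ to $k$ and $m$.
So we assume that $k>m>0$. Put
\begin{equation*}
\Delta=\frac{\vp^k-\vp^m}{2^{j+1}},\qquad \Lambda=L_k+L_m+R\,\frac{\vp^k}{2}+R\,\frac{\vp^m}{2}+R\Delta,
\end{equation*}
and fix an even $w\geq4$ with $2w\geq k+1$. We check the conditions of Theorem \ref{induction}, with $N=4$ and $K=\Q$, on the generators of $\Lambda$.

\smallskip
\emph{Condition} (i). Suppose that $S_d\Lambda\subset2^{\nu(d)}R[[q]]$. Every generator other than $\Delta$ is a modular form, so (F1) and Lemma \ref{reduce} apply to it.
Put $H_k=2^{-\nu(d)}S_d\vp^k$ and $H_m=2^{-\nu(d)}S_d\vp^m$. Then
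\begin{equation*}
2^{-\nu(d)}S_d\Delta=\frac{H_k-\vp^{k-m}H_m}{2^{j+1}}+\frac{\vp^{k-m}-1}{2^{j+1}}\,H_m.
\end{equation*}
Since $\vp^m/2\in\Lambda$, we have $H_m\in2R[[q]]$, and by \eqref{power} the second term lies in $2R[[q]]$.
So the first term lies in $R[[q]]$. It belongs to $M_{k/2}(4d,\chi_d)$, and by Lemma \ref{reduce} its reduction lies in $\cM_w(4d)$.

\smallskip
\emph{Condition} (ii). For the generators other than $\Delta$, this follows from Lemmas \ref{hecke} and \ref{lattice}.
Using Lemma \ref{hecke} in the weights $k/2$ and $m/2$, we obtain
\begin{equation*}
(U_p^2-1)S_p\Delta=U_p\frac{E_p\vp^k-E_p\vp^m}{2^{j+1}}+(p^{k-2}-1)S_p\Delta+\frac{p^{k-2}-p^{m-2}}{2^{j+1}}S_p\vp^m.
\end{equation*}
By Lemma \ref{lattice} and $j\leq5$, the first term lies in $4U_p\Lambda$. The other two lie in $2S_p\Lambda$, because $p^{k-m}\equiv1\pmod{2^{j+2}}$.

\smallskip
\emph{Condition} (iii). Since $\vp^2\equiv1\pmod4$, the modules $L_k$ and $L_m$ lie in $R\vp F+4R[[q]]$. From $\vp^k=\vp(1+4Y)^{(k-1)/2}$ we get
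\begin{equation*}
\frac{\vp^k-\vp}{2}\equiv(k-1)\vp Y\pmod4,
\end{equation*}
and likewise for $m$. Write $k-m=2^ja$. If $j=1$, then
\begin{equation*}
\Delta=\vp^m\,\frac{(1+4Y)^a-1}{4}\equiv a\vp Y\pmod4.
\end{equation*}
If $j\geq2$, then
\begin{equation*}
\Delta=\vp^m\,\frac{(1+8Z)^{2^{j-2}a}-1}{2^{j+1}}\equiv a\vp Z\pmod4,
\end{equation*}
since for $i\geq2$ the coefficient of $Z^i$ in the quotient has valuation at least $3i-3-\ord_2(i)\geq2$. Altogether,
\begin{equation*}
\Lambda\subset\Q\vp+R\vp Y+R\vp Z+R\vp F+4R[[q]].
\end{equation*}
As $s_0=2$ and $S_d\vp=0$, condition (iii) follows from Lemma \ref{base}.

\smallskip
Theorem \ref{induction} now shows that $S_d\Delta\in2^{\nu(d)}R[[q]]$ for every odd squarefree $d>1$.
We finish by applying Lemma \ref{coeff}, with $d$ the product of the odd primes dividing $n$ to an odd power. \qed

\subsection{Overpartitions}

\begin{thm}\label{main}
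For $n\geq1$, we have
\begin{equation}\label{main1}
\op(n)\equiv(-1)^nr_3(n)\pmod{2^{\nu(n)+3}}.
\end{equation}
If $n$ is not a square, then
\begin{equation}\label{main2}
\op(n)\equiv0\pmod{2^{\nu(n)+2}}.
\end{equation}
\end{thm}
\pf By \eqref{gf}, $\op(n)=(-1)^nr_{-1}(n)$. Take $(k,m,j)=(-1,3,2)$ and $(k,m,j)=(-1,1,1)$ in Theorem \ref{squares},
and note that $r_1(n)=0$ unless $n$ is a square. \qed

\medskip

In particular, \eqref{main2} gives explicit Ramanujan-type congruences for every power of $2$.

\begin{exam}
Let $p_1,\ldots,p_r$ be distinct odd primes, $r\geq1$, and let $i\geq1$ be prime to all of them. For $\alpha_1,\ldots,\alpha_r\geq0$ and $n\geq0$, we have
\begin{equation*}
\op\Big(\prod_{s=1}^rp_s^{2\alpha_s+2}\,n+i\prod_{s=1}^rp_s^{2\alpha_s+1}\Big)\equiv0\pmod{2^{r+2}}.
\end{equation*}
For instance, $\op(225n+15)\equiv0\pmod{16}$ and $\op(11025n+105)\equiv0\pmod{32}$.
\end{exam}

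Congruence \eqref{main1} tells us when \eqref{main2} is exact.

\begin{thm}\label{exact}
Let $n>1$ be squarefree. Then $\ord_2\op(n)=\nu(n)+2$ if and only if $n\not\equiv7\pmod8$ and the class group of $\Q(\sqrt{-n})$ has no element of order $4$.
\end{thm}
\pf By \eqref{main1}, the equality holds if and only if $\ord_2r_3(n)=\nu(n)+2$. The case $n=3$ is clear, since $r_3(3)=8$ and the class group is trivial.
Let $n\neq3$, and let $h$ be the class number of $\Q(\sqrt{-n})$. By Gauss's theorem on three squares,
\begin{equation*}
r_3(n)=\begin{cases}12h,&n\equiv1,2\pmod4,\\ 24h,&n\equiv3\pmod8,\\ 0,&n\equiv7\pmod8.\end{cases}
\end{equation*}
By genus theory, the $2$-rank of the class group is $\nu(n)$ in the first case and $\nu(n)-1$ in the second.
It equals $\ord_2h$ exactly when there is no element of order $4$. \qed

\begin{exam}
The class group of $\Q(\sqrt{-21})$ is $(\Z/2\Z)^2$, and $\op(21)=2^4\cdot619$ has valuation $\nu(21)+2$.
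The class group of $\Q(\sqrt{-14})$ is $\Z/4\Z$, and $\op(14)=2^4\cdot65$ has valuation greater than $\nu(14)+2=3$.
\end{exam}

\subsection{Mahlburg's conjecture}

\begin{thm}\label{density}
For every fixed $j\geq4$, we have, as $x\to\infty$,
\begin{equation*}
\#\{n\leq x:\op(n)\not\equiv0\ (\mathrm{mod}\ 2^j)\}\asymp_j\frac{x(\log\log x)^{j-4}}{\log x}.
\end{equation*}
In particular, Conjecture \ref{conj} is true.
\end{thm}
\pf Put $s=j-3\geq1$. If $2^j\nmid\op(n)$, then $\nu(n)\leq s$ by \eqref{main2}; this includes the squares, for which $\nu(n)=0$.
So $n=au^2$ or $n=2au^2$, where $a$ is odd and squarefree with at most $s$ prime factors.
By Landau's theorem, the number of such $a\leq y$ is $O_s(y(\log\log y)^{s-1}/\log y)$. We sum this bound with $y=x/u^2$ over $u\leq x^{1/4}$.
The integers $n\leq x$ with $u>x^{1/4}$ number $O(x^{3/4})$. This proves the upper bound.

For the lower bound, we consider the products $n=p_1\cdots p_s$ of distinct primes with
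\begin{equation}\label{classes}
p_1\equiv3\pmod8,\qquad p_2\equiv\cdots\equiv p_s\equiv1\pmod8
\end{equation}
and
\begin{equation}\label{symbols}
\left(\frac{p_1}{p_b}\right)=-1\quad(2\leq b\leq s),\qquad \left(\frac{p_a}{p_b}\right)=1\quad(2\leq a<b\leq s).
\end{equation}
The field $\Q(\sqrt{-n})$ has discriminant $-n$, and all these symbols are symmetric by quadratic reciprocity. Form the $s\times s$ matrix over $\F_2$
whose row sums are $0$ and whose entry in position $(a,b)$, for $a\neq b$, is $1$ exactly when $\left(\frac{p_a}{p_b}\right)=-1$.
By R\'edei's theorem \cite{Redei}, the $4$-rank of the class group is one less than the dimension of the kernel of this matrix.
By \eqref{symbols}, a vector $(v_1,\ldots,v_s)$ in the kernel satisfies $v_b=v_1$ for all $b$. So the $4$-rank is $0$.
As $n\equiv3\pmod8$, Theorem \ref{exact} gives $\ord_2\op(n)=s+2=j-1$.

It remains to count these $n$. By \cite[Section 3]{Rhoades}, the number of $n\leq x$ satisfying \eqref{classes} is asymptotic to a positive constant times
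$x(\log\log x)^{s-1}/\log x$. By the independence of Legendre symbols \cite[Theorem 4.1]{Rhoades}, which extends work of Cremona and Odoni \cite{Cremona-Odoni},
each choice of the $\binom s2$ symbols between the prime factors occurs for an asymptotic proportion $2^{-\binom s2}$ of these $n$. This proves the lower bound. \qed

\section{More congruences for modular forms of half-integral weight}

For a single modular form we can afford to lose a constant power of $2$, and then condition (iii) of Theorem \ref{induction} needs no computation.
For a set $P$ of primes, let $\nu_P(n)$ be the number of primes in $P$ dividing $n$ to an odd power.

\begin{lem}\label{general}
Let $k\geq1$ be odd, let $K/\Q$ be a finite Galois extension, and let $P$ be the set of primes $p\nmid N$ which split completely in $K$.
Let $\Lambda_0$ be an $R$-submodule of $M_{k/2}(N,\chi)\cap R[[q]]$ with $E_p\Lambda_0\subset4\Lambda_0$ for all $p\in P$.
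Then there is a constant $C$ such that, for all $\sum a(n)q^n\in\Lambda_0$ and $n\geq1$,
\begin{equation*}
\ord_2a(n)\geq\nu_P(n)-C.
\end{equation*}
\end{lem}
\pf We multiply $N$ by the primes which ramify in $K$; this does not change $P$. Put $\Lambda=2^{s_0}\Lambda_0$.
For large $w$, condition (i) of Theorem \ref{induction} follows from (F1) and Lemma \ref{reduce}. Condition (ii) follows from Lemma \ref{hecke},
and (iii) holds because $\Lambda\subset2^{s_0}R[[q]]$. By Theorem \ref{induction} and Lemma \ref{coeff}, we may take $C=s_0$. \qed

\begin{exam}
Let $f=\sum a(n)q^n\in M_{k/2}(N,\chi)$ have integer coefficients. Suppose that, for each $p\nmid N$, it is an eigenform of $T(p^2)$
with eigenvalue congruent to $p+1$ modulo $4$. Taking $K=\Q$ and $\Lambda_0=Rf$, we find that $\ord_2a(n)\geq\nu(n)-O(1)$.
\end{exam}

\begin{thm}\label{cusp}
Let $k\geq3$ be odd, let $\chi$ be real, and let $f=\sum a(n)q^n$ be a cusp form in $M_{k/2}(N,\chi)$ with integer coefficients.
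There are a set $P$ of primes of positive density $\delta$ and a constant $C$ such that
\begin{equation}\label{cusp1}
\ord_2a(n)\geq\nu_P(n)-C\qquad(n\geq1).
\end{equation}
Moreover, uniformly for $j\geq1$ and $x\geq2$,
\begin{equation*}
\#\{n\leq x:a(n)\not\equiv0\ (\mathrm{mod}\ 2^j)\}\ll_f\frac{2^jx}{(\log x)^{\delta/2}}.
\end{equation*}
\end{thm}
\pf Let $\Lambda_0$ be the module of all cusp forms in $M_{k/2}(N,\chi)\cap R[[q]]$. It is finitely generated and is preserved by the operators $T(p^2)$ with $p\nmid N$.
These operators are simultaneously diagonalizable on cusp forms. By the Shimura correspondence \cite{Shimura,Cipra}, each system of eigenvalues is either that of a
newform of weight $k-1$ and level dividing $N$, or, when $k=3$, of the form $\xi(p)(1+p)$ for a Dirichlet character $\xi$.
In both cases it is given by the traces of Frobenius in a continuous representation $\rho_i:\Gal(\overline{\Q}/\Q)\to\mathrm{GL}_2(\mathcal O)$,
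where $\mathcal O$ is the ring of integers of a finite extension of $\Q_2$. Thus
\begin{equation*}
T(p^2)-2=\sum_i\big(\tr\rho_i(\Frob_p)-2\big)\pi_i,
\end{equation*}
where the finitely many projectors $\pi_i$ do not depend on $p$. Choose $b$ so that every $2^b\pi_i$ preserves $\Lambda_0\otimes\mathcal O$.
Let $K$ be the compositum of $\Q(\sqrt{-1})$ and the fields cut out by the $\rho_i$ modulo $2^{b+2}$, and let $P$ be as in Lemma \ref{general}.
It has density $\delta=1/[K:\Q]$. For $p\in P$ we have $(T(p^2)-2)\Lambda_0\subset4\Lambda_0$ and $1+p^{k-2}\equiv2\pmod4$.
So $E_p\Lambda_0\subset4\Lambda_0$, and Lemma \ref{general} gives \eqref{cusp1}.

The function $2^{-\nu_P(n)}$ is multiplicative with values in $[0,1]$. The standard upper bound for such functions \cite[Chapter III.3]{Tenenbaum} gives
\begin{equation*}
\sum_{n\leq x}2^{-\nu_P(n)}\ll x\exp\Big(-\frac12\sum_{p\leq x,\ p\in P}\frac1p\Big)\ll_K\frac{x}{(\log x)^{\delta/2}}.
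\end{equation*}
If $2^j\nmid a(n)$, then $2^{-\nu_P(n)}\geq2^{-j-C}$ by \eqref{cusp1}. The second assertion follows. \qed

\section{Concluding remarks}

The difference between $\nu(n)$ and the number of distinct prime factors of $n$ is bounded on average.
So \eqref{main2} and the theorem of Hardy and Ramanujan show that, for every $\epsilon>0$ and almost all $n$,
\begin{equation*}
\ord_2\op(n)\geq(1-\epsilon)\log\log n.
\end{equation*}
Theorem \ref{exact} describes the squarefree $n>1$ for which $\ord_2\op(n)-\nu(n)$ takes its least value $2$.
We do not know whether this difference has a limiting distribution.

The method is special to the prime $2$, since Lemma \ref{reduce} rests on $\vp(q)\equiv1\pmod2$.
It also uses the fact that $1/\vp(q)$ is a $2$-adic limit of holomorphic forms, and it gives no information on the parity of the ordinary partition function.

\end{document}
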